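\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\bd}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Stability of the barcode of a contactomorphism]{Monotone continuation maps and the stability of the barcode of a contactomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Cant's theorem that the symplectic cohomology barcode of a contact isotopy is $1$-Lipschitz for Shelukhin's Hofer distance. It uses only the ordinary continuation maps between pointwise ordered Hamiltonians. When two isotopies differ by a Hamiltonian whose derivative in the Reeb direction is at most one in absolute value, the interleaving is a pointwise inequality between contact Hamiltonians. Subdivision reduces the general case to this one.
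\end{abstract}

\maketitle

\section{Introduction}

Fix a Liouville manifold $(W,\lambda)$ and a contact form $\alpha$ on its ideal boundary $Y$. In \cite{Can23}, Cant assigns a barcode to each contact isotopy of $Y$, and proves that this assignment is $1$-Lipschitz for the Hofer-type distance of \cite{She17}. We reprove that theorem, in the same generality and with the same constant, by a more elementary argument.

The underlying Floer groups are due to Merry and Uljarevi\'c \cite{MU19}; their behavior under deformations is studied in \cite{UZ22,Ulj23}. Independently of Cant, Djordjevi\'c, Uljarevi\'c and Zhang \cite{DUZ23,DUZ25} assembled these groups into \emph{gapped modules} and proved stability results for them. For barcodes in Hofer geometry see \cite{PS16}, and for translated points see \cite{San12,AM13}.

\subsection{Definition of terms and statement of the result}

\subsubsection{Contact isotopies and clocks}
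The \emph{Hamiltonian} of a path $\zeta_t$ of contactomorphisms is defined by $h_t\circ\zeta_t=\alpha(\bd_t\zeta_t)$. An \emph{isotopy} is a path with $t\in[0,1]$ and $\zeta_0=\id$. We write $\zeta_t\le\zeta'_t$ when the Hamiltonians satisfy $h\le h'$ pointwise. If $\zeta_t,\eta_t$ have Hamiltonians $h_t,k_t$, then $\zeta_t\eta_t$ has Hamiltonian:
\begin{equation}\label{eq:product}
  h_t+(f_tk_t)\circ\zeta_t^{-1},\qquad\text{where }\zeta_t^*\alpha=f_t\alpha.
\end{equation}
Since $f_t>0$, multiplication on the left by $\zeta_t$ preserves the relation $\le$.

An isotopy is \emph{flat} if it is constant near $t=0$ and near $t=1$; its Hamiltonian is then $1$-periodic in $t$. A \emph{clock} is a smooth non-decreasing function $a:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Clocks form a convex set, and $\zeta_{a(t)}$ is always flat.

\subsubsection{The Hofer distance}
Let $\widetilde\Gamma$ be the universal cover of the identity component of the contactomorphism group of $Y$. For $\varphi,\varphi'\in\widetilde\Gamma$, set:
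\begin{equation*}
  \dist_\alpha(\varphi,\varphi')=\inf\int_0^1\max_Y\abs{k_t}\,\d t,
\end{equation*}
where $k_t$ ranges over the Hamiltonians of isotopies representing $\varphi'\varphi^{-1}$.

\subsubsection{The spectrum and the barcode}\label{sec:barcode}
Denote the Reeb vector field by $R$ and its flow by $R_s$. A \emph{discriminant point} of a contactomorphism is a fixed point at which $\alpha$ is preserved. The \emph{spectrum} $\Spec_\alpha(\varphi)$ consists of those $s$ for which $\varphi^{-1}R_s$ has a discriminant point. It is closed and has measure zero.\footnote{Compare \cite{AM13}. Near a discriminant point of $\varphi^{-1}R_{s_0}$, take coordinates with $\alpha=\d z-p\,\d q$, and write $R_{-s_0}\varphi=(Q,P,Z)$. For $s$ near $s_0$, a nearby discriminant point of $\varphi^{-1}R_s$ is a critical point of $s_0+Z-z-p\cdot(Q-q)$ with critical value $s$. Now apply Sard's theorem.}

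Pick a flat isotopy $\zeta_t$ representing $\varphi^{-1}$ and a clock $a$. The isotopies $\zeta_tR_{sa(t)}$ increase with $s$, so continuation maps make the Floer groups:
\begin{equation}\label{eq:standard}
  \HF(\zeta_tR_{sa(t)}),\qquad s\notin\Spec_\alpha(\varphi),
\end{equation}
into a persistence module. Its barcode is denoted $\B_\alpha(\varphi)$. We show in \S\ref{sec:models} that the choices do not matter, and in \S\ref{sec:comparison} that this is the barcode defined in \cite{Can23}.

\subsubsection{The stability theorem}
Write $d$ for the barcode (bottleneck) distance.

\begin{theorem}[{Cant, \cite[Theorem 1.1]{Can23}}]\label{theorem:main}
  For all $\varphi,\varphi'\in\widetilde\Gamma$:
  \begin{equation*}
    d(\B_\alpha(\varphi),\B_\alpha(\varphi'))\le\dist_\alpha(\varphi,\varphi').
  \end{equation*}
\end{theorem}

Coefficients are in $\Z/2$. All our maps preserve the $\Z/2$-grading, so the bound also holds in each degree separately.

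\subsection{Relation to earlier arguments}

The difficulty is the conformal factor $f_t$ in \eqref{eq:product}. Because of it, the Hamiltonians in \eqref{eq:standard} for two different $\varphi$ differ by a term which grows with $s$.

In \cite{Can23} this is overcome by extending continuation maps to non-negative paths of time-one maps. That requires a modified Floer equation with its own energy and $C^0$ estimates, a Serre fibration argument for functoriality, and homotopies of concatenated paths to verify the interleaving identities.

In \cite{DUZ23,DUZ25} the Reeb flow is placed on the left instead. This removes the conformal factor, but the Hamiltonians need no longer increase with $s$. Their structure maps are defined only across a gap, and the usual theory of barcodes does not apply.

Our observation is that \emph{no gap is needed for a Hamiltonian $k$ satisfying $\abs{\d k(R)}\le1$}. This hypothesis costs nothing, since Hofer length is additive under subdivision and $d$ obeys the triangle inequality. We therefore place the Reeb flow on the left of one short piece of the isotopy at a time. The interleaving identities then hold automatically, as every diagram in a partially ordered set commutes.

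The proof relies on two standard results: the existence of monotone continuation maps (\S\ref{sec:floer}) and algebraic stability (\S\ref{sec:persistence}). Lemmas \ref{lemma:local} and \ref{lemma:rank} are forms of the invariance results of \cite{UZ22} and the zig-zag isomorphisms of \cite{Ulj23}; see also \cite[\S2.1.3]{DUZ25}. We prove both in full. To our knowledge, the argument of \S\ref{sec:proof} is new.

\subsection{Persistence modules}\label{sec:persistence}

A \emph{persistence module} over a dense set $D\subset\R$ is a functor $V$ from $(D,\le)$ to finite-dimensional vector spaces. By \cite{CB15} it is a direct sum of interval modules. Its \emph{barcode} records the endpoints of these intervals, ignoring those of length zero. The rank of $V_s\to V_{s'}$ counts the intervals containing $s$ and $s'$, and these ranks determine the barcode. Restricting to a dense subset of $D$ does not change the barcode.

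The distance $d$ is the infimal $\delta$ for which, after adding bars of length zero, some bijection of bars moves every endpoint by at most $\delta$. If $D+\delta=D$, a \emph{$\delta$-interleaving} is a pair of natural maps $V_s\to V'_{s+\delta}$ and $V'_s\to V_{s+\delta}$ whose two composites are structure maps.

The algebraic stability theorem says that \emph{$\delta$-interleaved modules have barcodes at distance at most $\delta$}. It is proved in \cite[Chapter 5]{CdSGO16} for modules over $\R$ whose maps $V_s\to V_{s'}$, $s<s'$, have finite rank. For modules over $D$, apply it to the extensions $s\mapsto\operatorname{colim}\{V_{s'}:s'\in D,\ s'<s\}$, which inherit the bars and the interleaving.

\section{Barcodes from ordered contact Hamiltonians}

We recall the Floer groups in \S\ref{sec:floer}. In \S\ref{sec:ranks} and \S\ref{sec:models} we show that ranks, and hence barcodes, are unchanged by deformations. Theorem \ref{theorem:main} is proved in \S\ref{sec:proof}, and \S\ref{sec:comparison} matches our definition with the original one.

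\subsection{Monotone continuation maps}\label{sec:floer}

Write $\lambda=r\alpha$ on the end of $W$, and define $X_H$ by $\d\lambda(X_H,-)=-\d H$. A Hamiltonian $H:\R/\Z\times W\to\R$ has \emph{slope} $h$ if $H_t=rh_t$ outside a compact set. At infinity, its flow is the Liouville-equivariant lift of the contact isotopy generated by $h$. The slope is \emph{admissible} if the time-one map on $Y$ has no discriminant points; equivalently, the lift has no fixed points. Almost complex structures are compatible, and of SFT type at infinity.

We use the following facts from \cite[\S3--4]{MU19}.\footnote{In \cite{MU19} the time-one map on $Y$ is assumed to have no fixed points. This serves to bound $\norm{\bd_tx-X_H}_{L^2}$ from below on loops $x$ far out in the end, and that bound holds for every admissible slope by \cite[\S2.2]{BC23}. The facts are stated in the present generality in \cite[\S2.1.2]{DUZ25}.} A non-degenerate $H$ with admissible slope has a Floer complex, generated by its finitely many $1$-periodic orbits. Let $H^\sigma$, $\sigma\in\R$, be a homotopy between two such Hamiltonians $H^-$ and $H^+$, which is constant for large $\abs{\sigma}$ and whose slopes are non-decreasing in $\sigma$. For generic data, counting the rigid solutions of:
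\begin{equation}\label{eq:floer}
  \bd_\sigma u=J_{\sigma,t}(u)\big(\bd_tu-X_{H^\sigma_t}(u)\big),\qquad u:\R\times\R/\Z\to W,
\end{equation}
with input at $\sigma=-\infty$, gives a chain map. On cohomology these maps are independent of the homotopy and compatible with composition. Thus \emph{$h\mapsto\HF(h)$ is a functor on the set of admissible slopes, ordered pointwise}. The Floer group of a flat isotopy means that of its Hamiltonian.

With $\mathcal{A}_H(x)=\int x^*\lambda-\int H_t(x)\,\d t$, a solution of \eqref{eq:floer} with asymptotics $x_\pm$ satisfies the usual energy identity:
\begin{equation}\label{eq:energy}
  \mathcal{A}_{H^-}(x_-)-\mathcal{A}_{H^+}(x_+)=\int\Big(\abs{\bd_\sigma u}_J^2+(\bd_\sigma H^\sigma_t)(u)\Big)\,\d\sigma\,\d t.
\end{equation}

\subsection{Deformation invariance of ranks}\label{sec:ranks}

The next proof combines the cut-off construction of \cite{UZ22} with the classical triangularity argument for continuation maps.

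\begin{lemma}\label{lemma:local}
  Every admissible slope $h$ has a $C^1$ neighborhood $U$ of admissible slopes such that $\HF(h')\to\HF(h'')$ is an isomorphism whenever $h'\le h''$ both lie in $U$.
\end{lemma}
\begin{proof}
  Fix a non-degenerate $H$ with slope $h$ and flow $\psi_t$, and a metric on $W$ which is Liouville-invariant at infinity. Since $h$ is admissible and $Y$ is compact, there are $c>0$ and a compact set $\Omega$ such that $\psi_1$ moves every point outside $\Omega$ by at least $c$. Pick a function $\chi\ge0$, supported in the end, which vanishes near $\bigcup_{t\in[0,1]}\psi_t(\Omega)$ and equals $r$ at infinity. Then:
  \begin{equation*}
    H'=H+\chi\cdot(h'-h)
  \end{equation*}
  has slope $h'$, and its trajectories starting in $\Omega$ are those of $H$.

  By invariance at infinity, $X_H$ has bounded derivative on all of $W$, and $\abs{X_{H'}-X_H}\le C\norm{h'-h}_{C^1}$. By Gr\"onwall's inequality, for $h'$ in a small neighborhood $U$ of $h$ the time-one map of $H'$ is everywhere within $c/2$ of $\psi_1$. It then has no fixed point outside $\Omega$. Hence $h'$ is admissible, $H'$ has the same $1$-periodic orbits as $H$, and $H'=H$ near these orbits.

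  If $h'\le h''$ lie in $U$, then $H'\le H''$ on all of $W$. Join them by a monotone linear homotopy. By \eqref{eq:energy}, each solution of \eqref{eq:floer} either strictly lowers the action or is a stationary cylinder $u(\sigma,t)=x(t)$. There is one stationary cylinder for each orbit $x$. It has index zero and is regular, because the linearized energy identity shows that its linearized operator is injective. The other solutions are regular for generic $J$. Ordering the orbits by action, the chain map is triangular with ones on the diagonal, and so is invertible.
\end{proof}

\begin{lemma}\label{lemma:rank}
  Let $h_0^\mu\le h_1^\mu$, $\mu\in[0,1]$, be smooth paths of admissible slopes. Then the rank of $\HF(h_0^\mu)\to\HF(h_1^\mu)$ is independent of $\mu$.
\end{lemma}
\begin{proof}
  Fix $\nu\in[0,1]$. Take neighborhoods $U_i$ of $h_i^\nu$ as in Lemma \ref{lemma:local}, and $\epsilon>0$ with $h_i^\nu+\epsilon\in U_i$. For $\mu$ near $\nu$ we have $h_i^\mu\in U_i$ and $h_i^\mu\le h_i^\nu+\epsilon$. This gives a commutative square whose vertical maps are isomorphisms:
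  \begin{equation*}
    \begin{array}{ccc}
      \HF(h_0^\mu)&\longrightarrow&\HF(h_1^\mu)\\
      \downarrow&&\downarrow\\
      \HF(h_0^\nu+\epsilon)&\longrightarrow&\HF(h_1^\nu+\epsilon).
    \end{array}
  \end{equation*}
  The bottom row does not involve $\mu$, so the rank is locally constant.
\end{proof}

\subsection{Models for the barcode}\label{sec:models}

A \emph{model} for $\varphi$ is a smooth family of flat isotopies $\eta_{s,t}$, $s\in\R$, such that $\eta_{s,1}=\varphi^{-1}R_s$ as contactomorphisms, and $\eta_{s,t}\le\eta_{s',t}$ for $s\le s'$. A model defines a persistence module $s\mapsto\HF(\eta_{s,t})$ over $\R\setminus\Spec_\alpha(\varphi)$. By Lemma \ref{lemma:local}, its structure maps are isomorphisms across intervals which miss the spectrum. Since ranks determine barcodes, Lemma \ref{lemma:rank} gives:
\begin{equation}\label{eq:principle}
  \text{\emph{the barcode is constant along a smooth path of models for $\varphi$.}}
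\end{equation}

Call the models $\zeta_tR_{sa(t)}$ of \S\ref{sec:barcode} \emph{standard}. Any two clocks are joined by a segment, and any two flat representatives of $\varphi^{-1}$ are homotopic through flat representatives. Thus all standard models have the same barcode $\B_\alpha(\varphi)$.

\subsection{Proof of Theorem \ref{theorem:main}}\label{sec:proof}

\subsubsection{Hamiltonians with small Reeb derivative}

\begin{prop}\label{prop:short}
  Suppose $\theta\in\widetilde\Gamma$ is represented by an isotopy $\theta_t$ whose Hamiltonian satisfies $\abs{k_t}\le\delta$ and $\abs{\d k_t(R)}\le1$. Then, for every $\varphi\in\widetilde\Gamma$:
  \begin{equation*}
    d(\B_\alpha(\varphi),\B_\alpha(\theta\varphi))\le\delta.
  \end{equation*}
\end{prop}
\begin{proof}
  Let $\zeta_t$ be a flat representative of $(\theta\varphi)^{-1}$. Fix a clock $a_0$ equal to $1$ on $[1/2,1]$, and a clock $b$ equal to $0$ on $[0,1/2]$. For each clock $a$ on the segment from $a_0$ to $b$, consider the flat isotopies:
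  \begin{equation*}
    \eta^a_{s,t}=R_{s(a(t)-1)}\circ\theta_{b(t)}\circ R_s,
  \end{equation*}
  which run from $\id$ to $\theta_1R_s$. The last factor does not depend on $t$, and the first preserves $\alpha$. So, by \eqref{eq:product}, their Hamiltonians are:
  \begin{equation}\label{eq:key}
    s\,a'(t)+b'(t)\,k_{b(t)}\circ R_{s(1-a(t))}.
  \end{equation}
  Since $\abs{\d k(R)}\le1$, the $s$-derivative of \eqref{eq:key} is at least $a'-(1-a)b'$. This expression is affine in $a$. It equals $a_0'\ge0$ at $a=a_0$, and $bb'\ge0$ at $a=b$, so it is non-negative along the whole segment. Therefore $\zeta_t\eta^a_{s,t}$ is a path of models for $\varphi$.

  At $a=a_0$, the Reeb flow finishes before $\theta$ starts, and:
  \begin{equation*}
    \zeta_t\eta^{a_0}_{s,t}=(\zeta_t\theta_{b(t)})R_{sa_0(t)}.
  \end{equation*}
  This is a standard model for $\varphi$, since $\zeta_t\theta_{b(t)}$ represents $\varphi^{-1}$. By \eqref{eq:principle}, the model $\zeta_t\eta^b_{s,t}$ also has barcode $\B_\alpha(\varphi)$.

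  At $a=b$, the function \eqref{eq:key} lies between $(s-\delta)b'$ and $(s+\delta)b'$. Hence:
  \begin{equation}\label{eq:sandwich}
    \zeta_tR_{(s-\delta)b(t)}\ \le\ \zeta_t\eta^b_{s,t}\ \le\ \zeta_tR_{(s+\delta)b(t)}.
  \end{equation}
  The outer terms belong to a standard model for $\theta\varphi$. Let $D$ be the complement of $(\Spec_\alpha(\varphi)\cup\Spec_\alpha(\theta\varphi))+\delta\Z$; it is dense, and $D+\delta=D$. Apply $\HF$ to \eqref{eq:sandwich} for $s\in D$. Because $\HF$ is a functor on a partially ordered set, the resulting maps commute with the structure maps and compose to structure maps. They form a $\delta$-interleaving, and algebraic stability completes the proof.
\end{proof}

\subsubsection{Subdivision}

Let $\theta_t$ be any isotopy representing $\varphi'\varphi^{-1}$, with Hamiltonian $k_t$, and let $N\ge\max\abs{\d k_t(R)}$ be a positive integer. For $0\le j<N$, the isotopy $t\mapsto\theta_{(j+t)/N}\theta_{j/N}^{-1}$ has Hamiltonian $N^{-1}k_{(j+t)/N}$, so Proposition \ref{prop:short} applies to it. Multiplying $\varphi$ on the left by these $N$ isotopies in turn yields $\varphi'$. By the triangle inequality:
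\begin{equation*}
  d(\B_\alpha(\varphi),\B_\alpha(\varphi'))\le\sum_{j=0}^{N-1}\frac1N\max_{t\in[\frac jN,\frac{j+1}N]}\max_Y\abs{k_t}.
\end{equation*}
As $N\to\infty$, this Riemann sum converges to $\int_0^1\max_Y\abs{k_t}\,\d t$. Taking the infimum over $\theta_t$ proves Theorem \ref{theorem:main}.\hfill$\square$

\subsection{Agreement with the original definition}\label{sec:comparison}

The module in \cite{Can23} consists of the groups \eqref{eq:standard}, but its structure maps are written using a modified Floer equation. We check by a change of variables that they have the same ranks as ours, so that the two barcodes coincide.

We first recall the definition from \cite[\S2.2--2.3]{Can23}, where the cylinder coordinate is $-\sigma$. Take a standard model $\zeta_tR_{sb(t)}$, and let $s(\sigma)$ increase from $s_0$ to $s_1$, both outside the spectrum. Lift $\zeta_tR_{s(\sigma)b(t)}$ to isotopies $\psi_{\sigma,t}$ of $W$, generated by Hamiltonians with the corresponding slopes, and constant in $t$ near $0$ and $1$. Let $X$ and $Z$ be the vector fields generating $\psi_{\sigma,t}$ in the $t$ and $\sigma$ directions. Choose a clock $a$ which vanishes until $b$ and $\psi$ have reached their final values. The structure map counts solutions of:
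\begin{equation}\label{eq:cant}
  \bd_\sigma u-(1-a(t))Z_{\sigma,t}(u)=\bar J_{\sigma,t}(u)\big(\bd_tu-X_{\sigma,t}(u)\big),
\end{equation}
where one may use any generic tame $\bar J$ which is Liouville-equivariant at infinity.

Let $g_{\sigma,t}$ be the flow of $(1-a(t))Z_{\sigma,t}$ in the variable $\sigma$, starting at the identity for $\sigma\ll0$. It is the identity for $t$ near $0$ and $1$, and is independent of $\sigma$ for $\sigma\gg0$. By the chain rule, the substitution $u=g_{\sigma,t}(v)$ turns \eqref{eq:cant} into the ordinary equation \eqref{eq:floer} for the isotopies $g_{\sigma,t}^{-1}\psi_{\sigma,t}$, with $J=g^*\bar J$. It preserves regularity and identifies the Floer complexes at both ends. Since $g$ is equivariant at infinity, we may choose $\bar J$ so that $J$ is of SFT type there.

On $Y$, the field $Z$ induces $s'(\sigma)b(t)\,(\zeta_t)_*R$. Therefore $g_{\sigma,t}$ induces $\zeta_tR_{(s(\sigma)-s_0)(1-a(t))b(t)}\zeta_t^{-1}$. As $ab=a$, the isotopy $g_{\sigma,t}^{-1}\psi_{\sigma,t}$ induces:
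\begin{equation*}
  \zeta_tR_{s_0b(t)+(s(\sigma)-s_0)a(t)},
\end{equation*}
which increases with $\sigma$. So the map defined by \eqref{eq:cant} has the same rank as the monotone continuation map:
\begin{equation*}
  \HF(\zeta_tR_{s_0b(t)})\to\HF(\zeta_tR_{s_0b(t)+(s_1-s_0)a(t)}).
\end{equation*}
Now move $a$ linearly to $b$. The two isotopies remain ordered and keep their time-one maps, so the rank is constant by Lemma \ref{lemma:rank}. At $a=b$ the map is the structure map of \eqref{eq:standard}, as required.

\end{document}
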